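\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{i\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Mt}{\tilde M}
\newcommand{\ot}{\tilde\omega}
\newcommand{\oh}{\hat\omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Crepant resolutions of Kcsc orbifolds]{Crepant resolutions of constant scalar curvature K\"ahler orbifolds by second order gluing}
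\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Lena and Mazzieri proved that a compact K\"ahler orbifold of constant scalar curvature, possibly with holomorphic vector fields, can be desingularized by Ricci-flat ALE spaces when its singular points satisfy a balancing condition. We give a short proof, which is the same in every dimension. The equation is solved as a system of two second order equations, the maximum principle replaces the fourth order linear theory on the models, and the balancing condition comes from an integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with K\"ahler metrics of constant scalar curvature (Kcsc, for short) on resolutions of orbifolds that carry holomorphic vector fields. Arezzo and Pacard proved that, in the absence of such fields, scalar flat ALE spaces can be glued into the isolated singularities of a Kcsc orbifold \cite{AP1}. They also found sufficient conditions for blowing up smooth points when the fields are present \cite{AP2}. Those conditions come from the term of order $|x|^{4-2m}$ in the potential of the model (a logarithm if the complex dimension $m$ is $2$). A Ricci-flat model has no such term, and Arezzo, Lena and Mazzieri discovered that a different balancing condition then takes over \cite[Theorem 1.2]{ALM}. Our purpose is to give a short proof of their theorem.

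Let $(M,\omega)$ be a compact connected Kcsc orbifold of complex dimension $m\geq2$ with isolated singularities. Denote by $s$, $\rho$ and $\Delta$ its scalar curvature, Ricci form and Laplacian. Let $p_1,\dots,p_N$ be singular points, modelled on $\CC^m/\Gamma_j$ with $\Gamma_j$ nontrivial, and suppose that each $\CC^m/\Gamma_j$ has a resolution $X_j$ with a Ricci-flat ALE K\"ahler form $\eta_j$. At infinity,
\[
\eta_j=\dd\Big(\frac{|x|^2}{2}-c(\Gamma_j)|x|^{2-2m}+\dots\Big),\qquad c(\Gamma_j)>0 .
\]
Replacing a ball around each $p_j$ by its preimage in $X_j$ gives the generalized connected sum
\[
\pi\colon\Mt=M\sqcup_{p_1}X_1\sqcup\dots\sqcup_{p_N}X_N\longrightarrow M .
\]
Any other singular points of $M$ remain in $\Mt$. We write $[\tilde\eta_j]\in H^2(\Mt,\RR)$ for the class which restricts to $[\eta_j]$ near $\pi^{-1}(p_j)$ and to zero on the complement of $\pi^{-1}(p_j)$.

The obstructions lie in the kernel $\KK$ of the Lichnerowicz operator
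\[
\LL f=\Delta^2f+4\langle\rho,\dd f\rangle ,
\]
acting on real functions on $M$. Fix a basis $1,\varphi_1,\dots,\varphi_d$ of $\KK$ in which the $\varphi_i$ have mean zero, and consider the $d\times N$ matrix
\[
\Theta_{ij}=(\Delta\varphi_i+s\varphi_i)(p_j).
\]

\begin{teo}[Arezzo--Lena--Mazzieri]\label{main}
Suppose that $\Theta$ has rank $d$ and that $\Theta b=0$ for some $b\in\RR_+^N$. Then there are $\eps_0,C>0$ such that, for every $\eps\in(0,\eps_0)$, the orbifold $\Mt$ has a Kcsc metric in a class
\[
\pi^*[\omega]+\sum_{j=1}^N\eps^2\bb_j^2\,[\tilde\eta_j],
\qquad\text{where}\qquad
\Big|\bb_j^{2m}-\frac{|\Gamma_j|\,b_j}{2(m-1)\,c(\Gamma_j)\,|\Sp^{2m-1}|}\Big|\leq C\eps^2 .
\]
\end{teo}

Let us compare this with the wording of \cite{ALM}. The hypothesis there involves a second vector, with entries $c_j=sb_j$. After this substitution it is the one above: since $\Theta b=0$, full rank can only mean rank $d$. The error there is $C\eps^\gamma$ for some $\gamma>0$, and we obtain $\gamma=2$. Finally, the printed statement has $\eps^{2m}\bb_j^{2m}$ in the K\"ahler class and omits the factor $c(\Gamma_j)|\Sp^{2m-1}|$. The metrics actually glued in \cite[Section 6]{ALM} are $\eps^2\bb_j^2\eta_j$, with $\bb_j$ close to the constant $B_j$ of \cite[Section 5.1]{ALM}, and these are the values that we have written. The omitted factor can be made equal to $1$ by rescaling $\eta_j$.

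The proof in \cite{ALM}, and in its published development \cite{ADLM}, constructs Kcsc metrics on the truncated orbifold and on the truncated models, and matches their Cauchy data. It needs multi-pole fundamental solutions of $\LL$ and several explicit corrections on the models. A second proof, due to Arezzo, Della Vedova and Mazzieri \cite{ADM}, combines the gluing theorem for extremal metrics of \cite{ALM2} with an expansion of the Futaki invariant. It covers more general models, but it still rests on a fourth order gluing theorem, and it has to follow holomorphic vector fields and their potentials on the resolution. Extremal metrics on equivariant resolutions can also be approached through coercivity of the Mabuchi energy \cite{BJT}, which brings in the existence theory of Chen and Cheng \cite{CC}. For crepant resolutions see also \cite{AS}, which treats conical singularities when $m\geq3$ and there are no vector fields, and \cite{ALLR}, which treats a sixth order equation by the $b$-surgery calculus.

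Our starting point is that the Euclidean volume form is a smooth volume form on $X_j$. Thus $\omega^m$, slightly modified, gives a volume form $\Omega$ on $\Mt$ whose Ricci form $\rho_\Omega$ stays bounded as $\eps\to0$. We solve
\begin{equation}\label{system}
\ot^m=e^F\Omega,\qquad 2\tr_{\ot}(\rho_\Omega-\dd F)=s+\lambda ,
\end{equation}
treating $F$ and the potential of $\ot$ as independent unknowns with different weights. Here $\lambda$ is an element of $\KK$, cut off near the $p_j$. The terms which couple the two linearized equations are then of lower order in the weights, so the only operator to be estimated near the exceptional set is the Laplacian. A first approximation is accurate enough, both for the contraction argument and for computing $\lambda$ to leading order. The result of that computation is governed by $\Theta$, and Brouwer's theorem lets us make $\lambda$ constant. We use no indicial roots, Green functions of $\LL$, Cauchy data or equivariance, and $m=2$ is not a special case. Besides textbook material, we quote only Joyce's expansion of $\eta_j$, which \cite{ALM} also quotes.

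Several ingredients are borrowed. The form \eqref{system} of the equation is the one Chen and Cheng use for their a priori estimates \cite{CC}. Solving modulo $\KK$ on the glued space, and then removing a finite dimensional obstruction, follows Sz\'ekelyhidi \cite{Sz}. Proving uniform linear estimates by contradiction is standard \cite{BR,SzBook}, as is the use of powers of the radius as barriers in Kummer constructions \cite{JoyceBook}. Keeping the potentials of both summands along the whole neck is an idea of \cite[Section 5]{ALM}. The leading term that we find for $\lambda$ is the counterpart of the term in the Futaki invariant found in \cite{ADM}.

Section \ref{prelim} builds the approximate solution. Sections \ref{linear} and \ref{nonlinear} solve \eqref{system}, Section \ref{balancing} computes $\lambda$ and proves Theorem \ref{main}, and Section \ref{appl} recalls two examples.

\section{Notations and preliminaries}\label{prelim}

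\subsection{The scalar curvature equation}
Traces and inner products of real $(1,1)$-forms are normalized by
\[
m\,\xi\wedge\omega^{m-1}=(\tr_\omega\xi)\,\omega^m,\qquad
m(m-1)\,\xi\wedge\xi'\wedge\omega^{m-2}=\big(\tr_\omega\xi\,\tr_\omega\xi'-\langle\xi,\xi'\rangle\big)\,\omega^m .
\]
Then $\Delta=2\tr_\omega\dd$, $s=2\tr_\omega\rho$ and $dV=\omega^m/m!$, and likewise for any other K\"ahler form. The second identity gives
\begin{equation}\label{L}
(\LL f)\,\omega^m=\Delta(\Delta f+sf)\,\omega^m-4m(m-1)\,\dd f\wedge\rho\wedge\omega^{m-2},
\end{equation}
which shows that $\LL$ is self-adjoint. A volume form $\Omega$ has Ricci form $\rho_\Omega=-\dd\log\Omega$. If $\ot^m=e^F\Omega$, then the Ricci form of $\ot$ is $\rho_\Omega-\dd F$, so the left side of the second equation in \eqref{system} is the scalar curvature of $\ot$.

\subsection{The K\"ahler potential of the orbifold}
We drop the index $j$ when working near one point. Put $\omega_0=\dd|z|^2/2$. The notation $T=\OO(|z|^\mu)$ means that $|\nabla^kT|\leq C_k|z|^{\mu-k}$ for all $k\geq0$.

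Choose K\"ahler normal coordinates on disjoint neighbourhoods $\{|z|<3r_0\}/\Gamma_j$ of the points $p_j$, with $r_0\leq1$. In these coordinates
\[
\omega=\omega_0+\dd\psi,\quad\psi=\OO(|z|^4),\qquad\omega^m=e^h\omega_0^m,\quad h=\OO(|z|^2).
\]
The group $\Gamma_j$ fixes no nonzero vector, hence no nonzero linear function. Therefore
\begin{equation}\label{nolinear}
g-g(p_j)=\OO(|z|^2)\qquad\text{for every }g\in C^\infty(M).
\end{equation}

\subsection{The K\"ahler potential of a Ricci-flat ALE resolution}
Let $\Gamma\subset U(m)$ be a nontrivial finite group acting freely off the origin, and let $\pi\colon X\to\CC^m/\Gamma$ be a resolution. We identify $X\setminus\pi^{-1}(0)$ with $(\CC^m\setminus\{0\})/\Gamma$. Let $\eta$ be a Ricci-flat K\"ahler form on $X$ which is ALE, that is, $\eta-\omega_0=\OO(|x|^{-2m})$ at infinity. Joyce's theorem (\cite[Proposition 3.1 and Theorem 3.3]{Joyce}, \cite[Theorem 8.2.3]{JoyceBook}) gives $R_0>0$, $c(\Gamma)>0$ and $\gamma>0$ such that, for $|x|>R_0$,
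\begin{equation}\label{joyce}
\eta=\omega_0+\dd G,\qquad G=-c(\Gamma)|x|^{2-2m}+\OO(|x|^{2-2m-\gamma}).
\end{equation}
The next two facts are known (see \cite[Section 5.2]{ALM} and \cite[Section 3.1]{AS}), and we include proofs.

\begin{lemma}\label{model}
We have $\eta^m=\omega_0^m$ on $X\setminus\pi^{-1}(0)$. The dilations $x\mapsto tx$, $t>0$, lift to a smooth group of biholomorphisms $\mathsf D_t$ of $X$.
\end{lemma}

\begin{proof}
The function $\log(\eta^m/\omega_0^m)$ is pluriharmonic on $\CC^m\setminus\{0\}$. It extends to $\CC^m$ by Hartogs' theorem and tends to zero at infinity, so it vanishes.

It follows that the Euler field $E=\sum x^k\partial/\partial x^k$ satisfies $|E|_\eta^2\,\eta^m\leq C|x|^2\,\eta\wedge\omega_0^{m-1}$. For $\sigma<1$, let $q_\sigma$ be a smooth convex nondecreasing function of $|x|^2$, constant near $0$ and equal to $|x|^2/2$ for $|x|\geq\sigma$. Then
\[
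\int_{\sigma\leq|x|\leq1}\eta\wedge\omega_0^{m-1}\leq\int_{|x|\leq1}\eta\wedge(\dd q_\sigma)^{m-1},
\]
and by Stokes' theorem the right side does not depend on $\sigma$. So $E$ is locally square integrable on $X$, and it extends holomorphically across the analytic set $\pi^{-1}(0)$. Its orbits off $\pi^{-1}(0)$ are complete. Hence the compact set $\pi^{-1}(0)$ is invariant, and the flow is complete on $X$.
\end{proof}

\begin{remark}
The definition of ALE in \cite{ALM} allows any rate $\eta-\omega_0=\OO(|x|^{-\tau})$ with $\tau>0$. This gives no further Ricci-flat metrics. Indeed, the proof above still applies, and shows that $\eta$ has finite mass near $0\in\CC^m$. By the Skoda--El Mir theorem it extends as a closed current, so $\eta-\omega_0=\dd G$ on $\CC^m$. From $\eta^m=\omega_0^m$ we get $\Delta_{\omega_0}G=\OO(|x|^{-2\tau})$ at infinity. Solve $\Delta_{\omega_0}G'=\Delta_{\omega_0}G$ on $\CC^m$ with $G'=\OO(|x|^{2-\tau'})$ at infinity. Here $\tau'$ can be any non-integer in $(0,2\tau)$ if $\tau\leq m$, and $\tau'=2m$ if $\tau>m$. The coefficients of $\dd(G-G')$ are harmonic and tend to zero, so they vanish. The rate thus improves from $\tau$ to $\tau'$, and reaches $2m$ in finitely many steps.
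\end{remark}

By Lemma \ref{model}, the complex orbifold $\Mt$ does not depend on the scales $z=tx$ used to attach the models. We may therefore attach them by $z=x$ and rescale the metrics instead, setting
\[
\eta_t=t^2\,\mathsf D_{1/t}^*\eta,\qquad G_t(z)=t^2G(z/t).
\]
Then $\eta_t^m=\omega_0^m$, $[\eta_t]=t^2[\eta]$, and $\eta_t=\omega_0+\dd G_t$ for $|z|>R_0t$.

\begin{lemma}\label{defect}
Let $\chi$ be a smooth function on $X$ which vanishes near $\{|z|\leq R_0t\}$ and equals $1$ near infinity. Then
\[
\int_X\Big(\big(\eta_t-\dd(\chi G_t)\big)^m-\eta_t^m\Big)=-m!\,v\,t^{2m},
\qquad v:=\frac{(m-1)\,c(\Gamma)\,|\Sp^{2m-1}|}{|\Gamma|}>0 .
\]
\end{lemma}

\begin{proof}
The integrand has compact support, because $\eta_t^m=\omega_0^m$. It equals
\[
-\dd(\chi G_t)\wedge\sum_{k=0}^{m-1}\eta_t^k\wedge\big(\eta_t-\dd(\chi G_t)\big)^{m-1-k},
\]
and the sum tends to $m\,\omega_0^{m-1}$ at infinity. By Stokes' theorem, the integral is the limit as $L\to\infty$ of $-m!/2$ times the Euclidean flux of $\nabla G_t$ through $\{|z|=L\}/\Gamma$. By \eqref{joyce} this flux tends to $2vt^{2m}$.
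\end{proof}

We write $v_j$ for the constant $v$ of $(X_j,\eta_j)$.

\subsection{The approximate solution}
From now on $\bb=(\bb_1,\dots,\bb_N)$ ranges over a fixed compact subset of $\RR_+^N$, the number $\eps$ is small, and $t_j=\eps\bb_j$. All constants are independent of $\eps$ and $\bb$. Fix $R>1$ larger than all the numbers $R_0\bb_j$. Fix a smooth function $\chi_1\colon\RR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
\chi=\chi_1\Big(\frac{|z|}{R\eps}\Big),\qquad\zeta=1-\chi_1\Big(\frac{|z|}{r_0}\Big).
\]
Let $B_j=\{|z|\leq2R\eps\}\subset\Mt$ be the resolved ball over $p_j$, let $B=\bigcup_jB_j$, and regard $M'=\Mt\setminus B$ also as a subset of $M$. We define a closed form $\oh$, a volume form $\Omega$ and, for $g\in C^\infty(M)$, a function $g_*$ on $\Mt$. On $M'$ they are $\omega$, $\omega^m$ and $g$. On $B_j$ they are
\[
\oh=\eta_t+\dd\big(\chi(\psi-G_t)\big),\qquad
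\Omega=e^{\chi h}\,\omega_0^m,\qquad
g_*=g(p_j)+\chi\,\big(g-g(p_j)\big).
\]
All three are smooth, $\Omega$ because $\omega_0^m=\eta_t^m$. Only $\oh$ depends on $\bb$, and it does so smoothly. The approximate solution is
\[
\omega_\eps=\oh+\dd\Phi_0,\qquad\Phi_0=\chi\zeta G_t\ \text{ near each }p_j,\quad\Phi_0=0\ \text{ elsewhere}.
\]

Let $r=\max(\eps,|z|)$ on the sets $\{|z|\leq r_0\}$, and $r=r_0$ on the rest of $\Mt$. We measure tensors with $\eta_t$ on $\{|z|\leq r_0\}$ and with $\omega$ on $M'$, these metrics being uniformly equivalent on the overlap. On $\Mt$, the notation $\OO(\cdot)$ includes derivatives, each of which costs a factor $r^{-1}$. By construction, \eqref{nolinear} and \eqref{joyce},
\begin{equation}\label{two}
\omega_\eps=\eta_t+\dd(\chi\psi)=\eta_t+\OO(r^2)\ \text{ on }\{|z|\leq r_0\},\qquad
\omega_\eps=\omega+\OO\big((\eps/r)^{2m}\big)\ \text{ on }M',
\end{equation}
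\begin{equation}\label{bounded}
\oh=\OO(1),\qquad\rho_\Omega=\OO(1),\qquad\dd g_*=\OO(1),\qquad g_*-g(p_j)=\OO(\eps^2)\ \text{ on }B_j .
\end{equation}

\begin{lemma}\label{approx}
The form $\omega_\eps$ is K\"ahler, its class is $\pi^*[\omega]+\sum_jt_j^2[\tilde\eta_j]$, and
\[
\log\frac{\omega_\eps^m}{\Omega}=\OO\big(\eps^2(\eps/r)^{2m-2}\big),\qquad
2\tr_{\omega_\eps}\rho_\Omega-s=\OO\big((\eps/r)^{2m}\big).
\]
\end{lemma}

\begin{proof}
Positivity follows from the first formula in \eqref{two} where $r\leq\sqrt\eps$, and from the second elsewhere. The class restricts to $t_j^2[\eta_j]$ near $\pi^{-1}(p_j)$ and to $[\omega]$ on $M'$. This determines it by Mayer--Vietoris, since $H^1(\Sp^{2m-1}/\Gamma_j,\RR)=0$.

On $B$ we have $\eps\leq r\leq2R\eps$, and both estimates follow from \eqref{two}, \eqref{bounded} and $\eta_t^m=\omega_0^m$. On $M'$ we have $\Omega=\omega^m$ and $\rho_\Omega=\rho$. So \eqref{two} gives the second estimate on $M'$, and the first one where $r=r_0$. On the remaining annuli $2R\eps\leq|z|\leq r_0$, subtract $\eta_t^m-\omega_0^m=0$ to get
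\[
\omega_\eps^m-\omega^m=\dd G_t\wedge\sum_{k=0}^{m-1}\big(\omega_\eps^k\wedge\omega^{m-1-k}-\eta_t^k\wedge\omega_0^{m-1-k}\big).
\]
This is $\OO\big((\eps/r)^{2m}r^2\big)$, because $\omega_\eps-\eta_t=\omega-\omega_0=\OO(r^2)$.
\end{proof}

\subsection{Weighted spaces}
By \eqref{two}, every $x\in\Mt$ is the centre of a ball $U_x$, of radius a fixed small multiple of $r(x)$, on which $r$ is comparable to $r(x)$ and $r(x)^{-2}\omega_\eps$ has uniformly bounded geometry. Near an unresolved singular point we work in an orbifold chart. Fix $\alpha\in(0,1)$ and set
\[
\|T\|_{k,\mu}=\sup_x\,r(x)^{-\mu}\Big(\sum_{l\leq k}r(x)^l\sup_{U_x}|\nabla^lT|+r(x)^{k+\alpha}[\nabla^kT]_{\alpha,U_x}\Big).
\]
Different values of $\bb$ give uniformly equivalent norms, and we use one fixed value. Weights add under products, and $\|\dd u\|_{0,\mu-2}\leq C\|u\|_{2,\mu}$. Since $\eps\leq r\leq1$,
\begin{equation}\label{weights}
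\|T\|_{k,\mu'}\leq\|T\|_{k,\mu}\leq\eps^{\mu'-\mu}\|T\|_{k,\mu'}\qquad\text{for }\mu'\leq\mu .
\end{equation}
Throughout the paper we take
\[
\delta=\tfrac73-2m .
\]
What matters is that $\delta$ and $\delta+1$ both lie in $(2-2m,0)$, and that $1-2\delta>2m$.

\section{Linear analysis on the resolution}\label{linear}

Write $\Delta_\eps$ for the Laplacian of $\omega_\eps$. The following lemma contains all the analysis that we need on the models.

\begin{lemma}\label{barrier}
Let $\mu\in(2-2m,0)$. There are $r_1\in(0,r_0)$ and $C>0$ such that, for small $\eps$ and all $w\in C^{2,\alpha}(\Mt)$,
\[
\|w\|_{2,\mu}\leq C\Big(\|\Delta_\eps w\|_{0,\mu-2}+\sup_{r\geq r_1}|w|\Big).
\]
\end{lemma}

\begin{proof}
We first build a barrier on a model $X$. The Euclidean Laplacian of $|x|^\mu$ is $\mu(\mu+2m-2)|x|^{\mu-2}$, which is negative. Hence $\Delta_\eta|x|^\mu\leq-c|x|^{\mu-2}$ for $|x|\geq R_1$, with suitable $c,R_1>0$. Let $\theta$ be smooth, concave and nondecreasing, with $\theta(y)=y$ for $y\leq(2R_1)^\mu$ and $\theta$ constant for $y\geq R_1^\mu$. Then $\theta(|x|^\mu)$ is a smooth positive superharmonic function on $X$, equal to $|x|^\mu$ for $|x|\geq2R_1$. Solving a Dirichlet problem on a larger set and cutting off, we find a compactly supported $W_1$ with $\Delta_\eta W_1=-1$ on $\{|x|\leq2R_1\}$. For small $\kappa>0$, the function $W=\theta(|x|^\mu)+\kappa W_1$ is positive and satisfies $\Delta_\eta W\leq-c'\max(1,|x|)^{\mu-2}$ with $c'>0$.

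On $\{|z|\leq r_0\}\subset\Mt$ put $W_t=t^\mu\,W\circ\mathsf D_{1/t}$. Then $0<W_t=\OO(r^\mu)$, and $\Delta_{\eta_t}W_t\leq-2c''r^{\mu-2}$ with $c''>0$. By \eqref{two}, $(\Delta_\eps-\Delta_{\eta_t})W_t=\OO(r^\mu)$. So $\Delta_\eps W_t\leq-c''r^{\mu-2}$ on $\{|z|\leq r_1\}$, for a small fixed $r_1$.

With $A=\|\Delta_\eps w\|_{0,\mu-2}/c''$, the functions $\pm w-AW_t$ are subharmonic on $\{|z|\leq r_1\}$. The maximum principle gives $|w|\leq AW_t+\sup_{r\geq r_1}|w|$ there. As $r^{-\mu}\leq1$, this bounds $\sup_{\Mt}r^{-\mu}|w|$ by the right side of the asserted inequality. The interior Schauder estimates on the rescaled balls $U_x$ finish the proof.
\end{proof}

Fix a norm on $\KK$, and introduce the spaces
\begin{align*}
\mathcal X&=\Big\{(u,F,\lambda)\in C^{2,\alpha}(\Mt)\times C^{2,\alpha}(\Mt)\times\KK\ :\ \int_{\Mt}u\,\varphi_*\,\Omega=0\ \text{ for all }\varphi\in\KK\Big\},\\
\mathcal Y&=C^{0,\alpha}(\Mt)\times C^{0,\alpha}(\Mt),
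\end{align*}
with norms $\|u\|_{2,\delta+1}+\|F\|_{2,\delta}+|\lambda|$ and $\|f_1\|_{0,\delta-1}+\|f_2\|_{0,\delta-2}$. They do not depend on $\bb$. With $\ot=\omega_\eps+\dd u$, the precise form of \eqref{system} is $\mathcal S(u,F,\lambda)=0$, where
\[
\mathcal S(u,F,\lambda)=\Big(\log\frac{\ot^m}{\Omega}-F,\ \ 2\tr_{\ot}(\rho_\Omega-\dd F)-s-\lambda_*\Big).
\]
The derivative of $\mathcal S$ at the origin is
\[
\mathcal P(u,F,\lambda)=\Big(\tfrac12\Delta_\eps u-F,\ \ -\Delta_\eps F-2\langle\rho_\Omega,\dd u\rangle_{\omega_\eps}-\lambda_*\Big).
\]

\begin{prop}\label{inverse}
For small $\eps$, the operator $\mathcal P\colon\mathcal X\to\mathcal Y$ is an isomorphism, and $\|\mathcal P^{-1}\|\leq C$.
\end{prop}

\begin{proof}
In the variables $(u,F)$, the operator $\mathcal P$ has a triangular principal symbol with Laplacians on the diagonal. It is therefore elliptic of index zero. We have added $\dim\KK$ unknowns and imposed $\dim\KK$ constraints, so $\mathcal P\colon\mathcal X\to\mathcal Y$ is Fredholm of nonnegative index. It suffices to prove $\|\ww\|\leq C\|\mathcal P\ww\|$.

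If this fails, there are $\eps_n\to0$, parameters $\bb^{(n)}$, and $\ww_n=(u_n,F_n,\lambda_n)$ of norm $1$ with $\|\mathcal P\ww_n\|\to0$. A subsequence converges in $C^2_{\rm loc}(M\setminus\{p_1,\dots,p_N\})$ to a triple $(u,F,\lambda)$. Near each $p_j$ we have $|u|+|F|\leq C|z|^\delta$, and away from these points
\[
\Delta u=2F,\qquad\Delta F+2\langle\rho,\dd u\rangle+\lambda=0 .
\]
These equations hold on all of $M$ in the sense of distributions. Indeed, cutting off a test function at radius $\sigma$ produces an error of size $\sigma^{\delta-2+2m}$, which tends to zero with $\sigma$. Thus $\LL u=-2\lambda$, and $u$ is smooth by elliptic regularity. Since $\LL$ is self-adjoint and $\lambda\in\KK$, we get $\lambda=0$ and $u\in\KK$. The constraints pass to the limit, because $r^{\delta+1}$ is uniformly integrable, and they say that $u\perp\KK$. So $u=0$ and $F=0$.

We now show that $\|\ww_n\|\to0$. On $\{r\leq\sigma\}$ the contribution to $\|F_n\|_{0,\delta-1}$ is at most $\sigma\,C\|F_n\|_{2,\delta}\leq C\sigma$. On $\{r\geq\sigma\}$ it tends to zero. Hence $\|F_n\|_{0,\delta-1}\to0$, and the first component of $\mathcal P\ww_n$ gives $\|\Delta_{\eps_n}u_n\|_{0,\delta-1}\to0$. Lemma \ref{barrier} with $\mu=\delta+1$ yields $\|u_n\|_{2,\delta+1}\to0$. Since $\rho_\Omega=\OO(1)$ and $\lambda_n\to0$, the second component now gives $\|\Delta_{\eps_n}F_n\|_{0,\delta-2}\to0$. Lemma \ref{barrier} with $\mu=\delta$ yields $\|F_n\|_{2,\delta}\to0$. This contradicts $\|\ww_n\|=1$.
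\end{proof}

\section{Nonlinear analysis}\label{nonlinear}

We can now solve the equation modulo $\KK$. The balancing condition plays no role at this stage.

\begin{prop}\label{solve}
For small $\eps$ there is a smooth solution $(u,F,\lambda)\in\mathcal X$ of $\mathcal S=0$ such that
\begin{equation}\label{size}
\|u\|_{2,\delta+1}+\|F\|_{2,\delta}+|\lambda|\leq C\eps^{2-\delta}.
\end{equation}
It depends continuously on $\bb$. The form $\ot=\omega_\eps+\dd u$ is K\"ahler, with scalar curvature $s+\lambda_*$.
\end{prop}

\begin{proof}
Since $-\delta<2m-2$, Lemma \ref{approx} gives $\|\mathcal S(0)\|\leq C\eps^{2-\delta}$. Write $\mathcal S=\mathcal S(0)+\mathcal P+\mathcal Q$. The first component of $\mathcal Q$ is a sum of terms quadratic in $\dd u$. The second is a sum of such terms and of terms bilinear in $\dd u$ and $\dd F$. The coefficients are smooth functions of $\dd u$ and of $\rho_\Omega=\OO(1)$. By \eqref{weights},
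\[
\|\dd u\|_{0,0}\leq C\eps^{\delta-1}\|u\|_{2,\delta+1}.
\]
We estimate one factor $\dd u$ in each product in this way, and the other factor in its weighted norm. This gives, for $\ww,\ww'\in\mathcal X$,
\[
\|\mathcal Q(\ww)-\mathcal Q(\ww')\|\leq C\eps^{\delta-1}\big(\|\ww\|+\|\ww'\|\big)\,\|\ww-\ww'\|,
\]
as long as $\eps^{\delta-1}(\|\ww\|+\|\ww'\|)$ is small.

By Proposition \ref{inverse} there is a constant $K$ with $\|\mathcal P^{-1}\mathcal S(0)\|\leq\frac12K\eps^{2-\delta}$. On the closed ball of radius $K\eps^{2-\delta}$ we have $\|\dd u\|_{0,0}\leq CK\eps$, so $\ot$ is positive, and $\mathcal Q$ has Lipschitz constant at most $CK\eps$. For small $\eps$, the map
\[
\ww\longmapsto-\mathcal P^{-1}\big(\mathcal S(0)+\mathcal Q(\ww)\big)
\]
is therefore a contraction of this ball, uniformly in $\bb$. Its fixed point solves $\mathcal S=0$. The map depends continuously on $\bb$, and hence so does the fixed point. Smoothness follows by applying Schauder theory to the two equations in turn.
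\end{proof}

\section{The balancing condition}\label{balancing}

It remains to choose $\bb$ so that $\lambda$ is constant. For this we need the leading term of $\lambda$.

\begin{prop}\label{obstruction}
For each $f\in\KK$, the solution of Proposition \ref{solve} satisfies
\[
\int_M\lambda f\,dV=\sum_{j=1}^Nv_j\,t_j^{2m}\,(\Delta f+sf)(p_j)+O(\eps^{2m+2}),
\]
uniformly in $\bb$.
\end{prop}

\begin{proof}
We write $\simeq$ for equality up to $O(\eps^{2m+2})$. Integrals with no indicated domain are over $\Mt$. Put $\Phi=\Phi_0+u$, so that $\ot=\oh+\dd\Phi$. By \eqref{joyce} and \eqref{size},
\[
|\Phi|+|F|\leq C\eps^2(\eps/r)^{-\delta},\qquad|\dd\Phi|+|F|\leq C(\eps/r)^{1-\delta}.
\]
Two kinds of terms are negligible. The first are integrals over $B$ of forms of size $\eps^2$, since $B$ has volume $O(\eps^{2m})$. This applies to bounded multiples of $\Phi$ and of $F$. The second are the quadratic terms: as $1-2\delta>2m$,
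\[
\int(|\Phi|+|F|)\,(|\dd\Phi|+|F|)\,\Omega\leq C\eps^2\int(\eps/r)^{1-2\delta}\,\Omega\simeq0 .
\]
We use these two facts and \eqref{bounded} in each step below.

\smallskip
\emph{Step 1: the reference forms.} For every $g\in C^\infty(M)$ we claim that
\begin{align}
\int g_*\,\Omega&\simeq\int_Mg\,\omega^m,\label{I0}\\
\int g_*\,\oh^m&\simeq\int_Mg\,\omega^m-m!\sum_jv_jt_j^{2m}g(p_j),\label{I1}\\
2m\int g_*\,\rho_\Omega\wedge\oh^{m-1}&\simeq s\int_Mg\,\omega^m.\label{I2}
\end{align}
In each case the two integrands agree on $M'$. On $B_j$ and on $\pi(B_j)$ we may replace $g_*$ and $g$ by the constant $g(p_j)$. On these sets $\Omega$ and $\omega^m$ are both $(1+O(\eps^2))\,\omega_0^m$, which gives \eqref{I0}. Moreover $\oh=\eta_t-\dd(\chi G_t)+O(\eps^2)$ and $\omega_0^m=\eta_t^m$, so Lemma \ref{defect} gives \eqref{I1}. Finally, $\rho_\Omega=-\dd(\chi h)$ on $B_j$ and $\rho=-\dd h$ on $\pi(B_j)$. By Stokes' theorem, $\int_{B_j}\rho_\Omega\wedge\oh^{m-1}$ and $\int_{\pi(B_j)}\rho\wedge\omega^{m-1}$ equal the same boundary integral. This gives \eqref{I2}.

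\smallskip
\emph{Step 2: the potential.} Let $(T,k)$ be $(1,m)$ or $(\rho_\Omega,m-1)$. Since $T$ is closed and bounded, integration by parts gives
\begin{equation}\label{I3}
\begin{aligned}
\int g_*\,T\wedge(\ot^k-\oh^k)&=\int\Phi\,\dd g_*\wedge T\wedge\sum_{l=0}^{k-1}\ot^l\wedge\oh^{k-1-l}\\
&\simeq k\int_{M'}\Phi\,\dd g\wedge T\wedge\omega^{k-1}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: the volume ratio.} Integrating by parts and using $\ot^m=e^F\Omega$, we find
\begin{equation}\label{I4}
\begin{aligned}
2m\int f_*\,\dd F\wedge\ot^{m-1}&=2m\int F\,\dd f_*\wedge\ot^{m-1}\simeq\int_{M'}F\,\Delta f\,\omega^m\\
&\simeq\int(\Delta f)_*\,(e^F-1)\,\Omega\simeq\int(\Delta f)_*\,\ot^m .
\end{aligned}
\end{equation}
The last step uses \eqref{I0} and $\int_M\Delta f\,\omega^m=0$.

\smallskip
\emph{Step 4: conclusion.} Multiply the equation $\lambda_*=2\tr_{\ot}(\rho_\Omega-\dd F)-s$ by $f_*\,\ot^m$ and integrate. Put $g=\Delta f+sf$. Using \eqref{I4} first, and then \eqref{I1}, \eqref{I2} and \eqref{I3}, we obtain
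\begin{align*}
\int f_*\lambda_*\,\ot^m&\simeq2m\int f_*\,\rho_\Omega\wedge\ot^{m-1}-\int g_*\,\ot^m\\
&\simeq\int_M(sf-g)\,\omega^m+m!\sum_jv_jt_j^{2m}g(p_j)\\
&\qquad+\int_{M'}\Phi\,\Big(2m(m-1)\,\dd f\wedge\rho\wedge\omega^{m-2}-\tfrac12\Delta g\,\omega^m\Big).
\end{align*}
The integral over $M$ vanishes, since $sf-g=-\Delta f$. By \eqref{L}, the bracket in the last integral equals $-\frac12(\LL f)\,\omega^m=0$.

On the left side, \eqref{size} gives $|\lambda|\int|F|\,\Omega\leq C\eps^{4-2\delta}\simeq0$ and $|\lambda|\leq C\eps^2$. Hence
\[
\int f_*\lambda_*\,\ot^m\simeq\int f_*\lambda_*\,\Omega\simeq\int_Mf\lambda\,\omega^m .
\]
Dividing by $m!$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Theta$ has rank $d$, it has a right inverse $J\colon\RR^d\to\RR^N$. Fix a closed ball $D\subset\RR^d$ centred at $0$, so small that $b+Jy\in\RR_+^N$ for all $y\in D$. Define $\bb=\bb(y)$ by
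\[
2v_j\,\bb_j^{2m}=(b+Jy)_j .
\]
Let $\lambda(y)$ be given by Proposition \ref{solve} for this value of $\bb$, and set
\[
\Lambda(y)=2\eps^{-2m}\Big(\int_M\lambda(y)\,\varphi_i\,dV\Big)_{i=1,\dots,d}.
\]
The map $\Lambda\colon D\to\RR^d$ is continuous. By Proposition \ref{obstruction} and $\Theta b=0$,
\[
\Lambda(y)=\Theta(b+Jy)+O(\eps^2)=y+O(\eps^2)
\]
uniformly on $D$. For small $\eps$, the map $y\mapsto y-\Lambda(y)$ sends $D$ into itself, so it has a fixed point $y$ by Brouwer's theorem. At this point $\Lambda(y)=0$ and $|y|\leq C\eps^2$.

The function $\lambda(y)\in\KK$ is then orthogonal to $\varphi_1,\dots,\varphi_d$, so it is constant, and $\ot$ has constant scalar curvature. By Lemma \ref{approx} its class is $\pi^*[\omega]+\sum_j\eps^2\bb_j^2[\tilde\eta_j]$. Finally $|\bb_j^{2m}-b_j/(2v_j)|\leq C\eps^2$, and by the formula for $v_j$ in Lemma \ref{defect} this is the stated estimate.
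\end{proof}

\begin{remark}
The proof also gives $|\ot-\omega_\eps|\leq C\eps$ on all of $\Mt$. Moreover the Ricci form $\rho_\Omega-\dd F$ of $\ot$ is bounded independently of $\eps$, because $|\dd F|\leq C(\eps/r)^{2-\delta}$ by \eqref{size}.
\end{remark}

\section{Applications}\label{appl}

Suppose that $\omega$ is K\"ahler--Einstein with $s>0$. Then $\LL=\Delta(\Delta+s/m)$, so $\Delta\varphi_i=-(s/m)\varphi_i$, and $\Theta$ is a positive multiple of the matrix $(\varphi_i(p_j))$. The hypothesis of Theorem \ref{main} now says that the origin of $\RR^d$ lies in the interior of the convex hull of the points $(\varphi_1(p_j),\dots,\varphi_d(p_j))$. The two examples below are taken from \cite[Section 7]{ALM}. Their Ricci-flat models are provided by Kronheimer \cite{Kron}.

\begin{example}
Let $M=(\PP^1\times\PP^1)/\ZZ_2$, where the generator rotates both spheres by the angle $\pi$ about their axes. There are four $A_1$ points. We can take for $\varphi_1,\varphi_2$ the height functions of the two spheres, and their values at the singular points are $(\pm1,\pm1)$. Theorem \ref{main} applies with $b=(1,1,1,1)$, so the minimal resolution carries Kcsc metrics.
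\end{example}

\begin{example}
Let $M=\PP^2/\ZZ_3$, where the action has weights $(0,1,2)$. There are three $A_2$ points. The space $\KK$ is spanned by the functions $|z_k|^2/|z|^2$, $k=0,1,2$, and the singular points are sent to the vertices of a triangle with barycentre at the origin. Theorem \ref{main} applies with $b=(1,1,1)$.
\end{example}

\end{document}
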